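\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{tikz-cd}

\theoremstyle{plain}
\swapnumbers
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{point}[prop]{}
\newtheorem{defn}[prop]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\VR}{\mathrm{VR}}

\begin{document}

\title[Optimal obstructions to decompositions]{Optimal obstructions to decompositions of simplicial and Vietoris-Rips complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cover of the vertices of a simplicial complex $K$ by two sets $X$ and $Y$ determines a subcomplex $K_X\cup K_Y$. Chach\'olski, Jin, Scolamiero and Tombari proved that the homotopy fibers of its inclusion belong to every closed collection containing certain obstruction complexes. We show that the obstruction complex of an $n$-simplex can be replaced by its $\max(1,n-1)$-fold suspension, and by its $n$-fold suspension if the collection is closed under extensions. Both numbers are optimal. In the second case the condition is necessary and sufficient for the conclusion to hold on all restrictions of $K$ containing $X\cap Y$. For Vietoris-Rips complexes of metric gluings we deduce that the Mayer-Vietoris property always holds up to a change of scale, and we find the best factor in every degree.
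\end{abstract}

\maketitle

\section{Introduction}

The Mayer-Vietoris sequence assembles the homology of a space from the homology of its parts, provided the parts form a homotopy push-out. In Topological Data Analysis one usually divides the data rather than the space. The Vietoris-Rips complex of a union then contains simplices which are seen by neither part, and this happens even for gluings of metric spaces. The aim of this article is to determine how much these simplices can contribute.

Let $K$ be a simplicial complex, $X\cup Y=K_0$ a cover of its vertices, and $A=X\cap Y$. The restrictions of $K$ to $X$ and $Y$ form a subcomplex $K_X\cup K_Y\subset K$. To every simplex $\sigma$ which meets $X$ and $Y$ but not $A$, Chach\'olski, Jin, Scolamiero and Tombari associate the obstruction complex $\St(\sigma,A)$, consisting of the simplices $\mu\subset A$ with $\mu\cup\sigma\in K$. Their main result~\cite[Theorem 7.5]{CJST} says that a closed collection $\C$ (see Paragraph~\ref{closed}) which contains all the obstruction complexes also contains the homotopy fibers of $K_X\cup K_Y\subset K$. It generalizes a gluing criterion of Adamaszek et al.~\cite{AAG}, which has recently been applied to Rips complexes of groups in~\cite{LS}.

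Our main result, Theorem~\ref{main}, reaches the same conclusion assuming only that $\C$ contains the suspensions
\[\Sigma^{\max(1,\,\dim\sigma-1)}\,\St(\sigma,A).\]
If $\C$ is closed under extensions, as are all the collections used in~\cite[Corollary 7.6]{CJST}, it is enough that $\C$ contains $\Sigma^{\dim\sigma}\St(\sigma,A)$. For such $\C$ we also prove a converse (Theorem~\ref{iff}): this condition holds if and only if the fibers belong to $\C$ for every restriction of $K$ to a set containing $A$. For instance, all these restrictions decompose as homotopy push-outs exactly when the obstruction complexes are acyclic. The sufficient conditions have a version for covers by any number of sets (Theorem~\ref{general}).

One might expect $\dim\sigma$ suspensions to be allowed for every closed collection. This is false as soon as $\dim\sigma\geq 2$. Theorem~\ref{sharp} lists all the ways of choosing the number of suspensions, as a function of $|\sigma\cap X|$ and $|\sigma\cap Y|$, for which the conclusion holds. The two choices above are the largest ones. Moreover, for general closed collections no condition on the homotopy types of the obstruction complexes can play the role it has in Theorem~\ref{iff} (see Paragraph~\ref{noiff}).

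For connectivity alone, a shift by the dimension is well known. It appears in the bad simplex argument of Hatcher and Vogtmann~\cite[Proposition 2.1]{HV}, whose combinatorial setting we use, and in poset fiber theorems~\cite{BWW}. The effect of attaching a single simplex is described in~\cite[Corollary 6.2]{CJST}. The difficulty with an arbitrary closed collection is that maps with fibers in it need not be closed under composition, so the attachments cannot be treated independently. That extensions cost one suspension is a familiar principle in the work of Dror Farjoun and Chach\'olski~\cite{DF,ChCW}, and our main tool is Dror Farjoun's theorem on fibers of homotopy colimits.

In Section~\ref{gluings} we turn to metric gluings. Under a restrictive metric assumption, \cite[Theorem 11.5]{CJST} shows that the fibers of $\VR_r(X)\cup\VR_r(Y)\subset\VR_r(X\cup Y)$ are simply connected. Without such an assumption, we show that the $k$-th homology of this pair dies when $r$ is multiplied by $1$ for $k\leq 1$, by $3/2$ for $k=2$, and by $2$ for $k\geq 3$ (Theorem~\ref{scale}). The examples of Section~\ref{examples} show that none of these factors can be lowered.

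\section{Closed collections and homotopy fibers}

In this section we collect the homotopy theory that we need.

\begin{point}
A space is a simplicial set or a CW complex, and simplicial complexes are identified with their realizations. The symbol $\Sigma$ denotes the unreduced suspension, with $\Sigma\emptyset=S^0$. Reduced homology is integral unless stated otherwise, and $\widetilde H_{-1}(\emptyset)=\mathbf Z$.

For a simplicial complex $K$, we write $K_0$ for its set of vertices and $K_W$ for the subcomplex of simplices contained in $W$. The simplex on a finite set $\sigma$ is denoted by $\Delta[\sigma]$. A join $K\ast L$ contains both factors, and $K\ast\emptyset=K$. Thus $\partial\Delta[\sigma]\ast L\simeq\Sigma^{\dim\sigma}L$. A vertex of $K$ is {\bf central} if its union with every simplex of $K$ is in $K$. A complex with a central vertex is a cone, and so it is contractible.
\end{point}

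\begin{point}\label{closed}
A collection $\C$ of spaces is {\bf closed} if it has a nonempty member and is preserved by weak equivalences and by homotopy colimits over contractible small categories~\cite{ChCl,DF}. Such a collection is preserved by homotopy push-outs, wedges and telescopes, and hence by homotopy retracts. It therefore contains the point and the suspensions of its members. If it contains $\emptyset$, then it contains every space~\cite[2.5]{CJST}.

We also need the following. {\em If $B$ is pointed, $\Sigma B$ is in $\C$, and $S$ is pointed and connected, then $B\wedge S$ is in $\C$.} To see this, assume that $S$ has one $0$-cell. Then $B\wedge\mathrm{sk}_1S$ is a wedge of copies of $\Sigma B$. For $k\geq1$, the space $B\wedge\mathrm{sk}_{k+1}S$ is the cofiber of a map from a wedge of copies of $\Sigma^kB$ to $B\wedge\mathrm{sk}_kS$. Now use induction and a telescope. For $B=S^0$ this says that if $S^1$ is in $\C$, then so is every connected space.
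\end{point}

\begin{point}\label{ext}
A map is called a {\bf $\C$-map} if its homotopy fibers over all points belong to $\C$. We say that $\C$ is {\bf closed under extensions} if the source of a $\C$-map is in $\C$ whenever its target is. In that case $\C$-maps are closed under composition, since a fiber of $gf$ maps to a fiber of $g$ with fibers which are fibers of $f$. Contractible spaces, $n$-connected spaces, and spaces acyclic for a homology theory form closed collections which are closed under extensions. So do connected spaces whose reduced homology is $p$-torsion up to a given degree.
\end{point}

\begin{thm}[{Dror Farjoun; \cite[Theorem 9.1]{ChCl}, \cite[Chapter 9]{DF}}]\label{DF}
Let $\C$ be a closed collection and $\phi\colon E\to B$ a natural transformation between diagrams of spaces indexed by a small category $I$. If $\phi_i$ is a $\C$-map for every $i$ in $I$, then so is $\mathrm{hocolim}_I\,\phi$.
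\end{thm}

\begin{cor}\label{basic}
Let $\C$ be a closed collection.
\begin{enumerate}
\item If $f\colon S\to T$ is a $\C$-map, then so is its homotopy push-out along any map $S\to S'$.
\item If $B$ is in $\C$, then the inclusion of any point in $\Sigma B$ is a $\C$-map.
\item If $L\subset L^1\subset L^2\subset\cdots$ are CW complexes and every $L\subset L^n$ is a $\C$-map, then so is $L\subset\bigcup_nL^n$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), apply Theorem~\ref{DF} to the map from $(S'\leftarrow S=S)$ to $(S'\leftarrow S\to T)$. In (2) we may assume $B\neq\emptyset$. Then $\Sigma B$ is connected, and we apply (1) to $B\to\ast$. For (3), map the constant sequence $L$ to the given one.
\end{proof}

The second part of the next statement is our substitute for composition.

\begin{prop}\label{cones}
Let $\C$ be a closed collection and $M'$ the homotopy push-out of a diagram $M\leftarrow\coprod_iB_i\to\coprod_i\ast$.
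\begin{enumerate}
\item If every $B_i$ is in $\C$, then $M\to M'$ is a $\C$-map.
\item Let $L\subset M$ be a $\C$-map. Assume that every $B_i$ is weakly equivalent to the suspension of a member of $\C$, and has a point $b_i$ which is mapped into $L$. Then $L\to M'$ is a $\C$-map.
\end{enumerate}
\end{prop}
\begin{proof}
Statement (1) is a case of Corollary~\ref{basic}.(1). For (2), consider the commutative diagram:
\[\begin{tikzcd}
L\ar[hook]{d} & \coprod_i\{b_i\}\ar{l}\ar{r}{\cong}\ar[hook]{d} & \coprod_i\ast\ar[equal]{d}\\
M & \coprod_iB_i\ar{l}\ar{r} & \coprod_i\ast
\end{tikzcd}\]
The vertical maps are $\C$-maps, the middle one by Corollary~\ref{basic}.(2). The homotopy push-outs of the rows are $L$ and $M'$, so Theorem~\ref{DF} applies.
\end{proof}

Desuspension results such as the following are due to Bousfield and Chach\'olski~\cite{Bo,ChDe}. We include a proof of the case we use.

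\begin{prop}\label{desusp}
Let $\C$ be a closed collection which is closed under extensions, and let $B=\Sigma T$. If $\Omega\Sigma B$ is in $\C$, then so is $B$.
\end{prop}
\begin{proof}
If $T$ is empty, then $B=S^0$ is a retract of $\Omega\Sigma B=\Omega S^1$. If $T$ is nonempty and disconnected, then $\Omega S^2\simeq S^1\times\Omega S^3$ is a retract of $\Omega\Sigma B$. Thus $\C$ contains $S^1$, and by~\ref{closed} it contains the connected space $B$.

Assume that $T$ is a connected CW complex. The space $\Sigma B$ is in $\C$, as it is a retract of $\Sigma\Omega\Sigma B$. By James's theorem~\cite[Section 4.J]{Ha}, $\Omega\Sigma B$ is weakly equivalent to the union of the reduced products $B=J_1\subset J_2\subset\cdots$. Write $B=CT/T$, where $CT$ is the cone on $T$. Then $J_k$ is obtained from $J_{k-1}$ by attaching the contractible space $(CT)^k$ along the subspace of tuples with a coordinate in $T$. This subspace is the $k$-fold join of $T$. For $k\geq2$ it has the homotopy type of
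\[\Sigma^{k-1}T^{\wedge k}\simeq B\wedge\Sigma^{k-2}T^{\wedge(k-1)},\]
which is in $\C$ by~\ref{closed}. Hence $J_{k-1}\subset J_k$ is a $\C$-map by Proposition~\ref{cones}.(1). By~\ref{ext} and Corollary~\ref{basic}.(3), so is $B\to\Omega\Sigma B$. Closure under extensions now gives that $B$ is in $\C$.
\end{proof}

\section{Outside simplices}

In this section $K$ is a simplicial complex and $L\subset K$ is a subcomplex containing all its vertices. The example to keep in mind is $L=\bigcup_iK_{X_i}$, for an arbitrary cover $\{X_i\}$ of $K_0$.

\begin{defn}\label{outside}
A {\bf missing face} is a minimal element of $K\setminus L$. For $\tau$ in $K$, let $b(\tau)$ be the union of the missing faces contained in $\tau$. A simplex $\sigma$ is {\bf outside} if $b(\sigma)=\sigma$. For such a simplex define:
\[G_\sigma:=\{\mu\in K\ |\ \mu\cap\sigma=\emptyset,\ \mu\cup\sigma\in K,\text{ and } b(\mu\cup\sigma)=\sigma\}.\]
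\end{defn}

Outside simplices are bad simplices in the sense of~\cite[Section 2.1]{HV}. The function $b$ preserves inclusions, and so $G_\sigma$ is a simplicial complex. If $\tau$ is in $L$, then $b(\tau)$ is empty, and otherwise $b(\tau)$ is an outside simplex. Missing faces have dimension at least $1$, and all other outside simplices have dimension at least $2$.

\begin{thm}\label{general}
Let $\C$ be a closed collection. Assume that one of the following conditions is satisfied:
\begin{enumerate}
\item $\Sigma^{\dim\sigma}G_\sigma$ is in $\C$ for every missing face $\sigma$, and $\Sigma^{\dim\sigma-1}G_\sigma$ is in $\C$ for every other outside simplex $\sigma$.
\item $\C$ is closed under extensions, and $\Sigma^{\dim\sigma}G_\sigma$ is in $\C$ for every outside simplex $\sigma$.
\end{enumerate}
Then the homotopy fibers of $L\subset K$ belong to $\C$.
\end{thm}
\begin{proof}
Let $S_1$ be the set of missing faces. For $n\geq2$, let $S_n$ be the set of the remaining outside simplices of dimension $n$. Set $L^0:=L$ and
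\[L^n:=L\cup\{\tau\in K\ |\ b(\tau)\in S_1\cup\cdots\cup S_n\}.\]
An outside simplex properly contained in a member of $S_n$ belongs to $S_m$ for some $m<n$. Consequently the $L^n$ are subcomplexes. Their union is $K$.

Let $\sigma$ be in $S_n$. The simplices $\tau$ with $b(\tau)=\sigma$ are exactly the simplices of $\Delta[\sigma]\ast G_\sigma$ which are not in $\partial\Delta[\sigma]\ast G_\sigma$. If $\tau$ is in $\partial\Delta[\sigma]\ast G_\sigma$, then $b(\tau)\subset\sigma\cap\tau\subsetneq\sigma$, and so $\tau$ is in $L^{n-1}$. We obtain a push-out, which is also a homotopy push-out:
\[\begin{tikzcd}
\coprod_{\sigma\in S_n}\partial\Delta[\sigma]\ast G_\sigma\ar[hook]{r}\ar{d} & \coprod_{\sigma\in S_n}\Delta[\sigma]\ast G_\sigma\ar{d}\\
L^{n-1}\ar[hook]{r} & L^n
\end{tikzcd}\]
The complex $\Delta[\sigma]\ast G_\sigma$ is contractible. The complex $\partial\Delta[\sigma]\ast G_\sigma\simeq\Sigma^{\dim\sigma}G_\sigma$ contains the vertices of $\sigma$, and these lie in $L$.

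Assume (1). Then $L\subset L^1$ is a $\C$-map by Proposition~\ref{cones}.(1). For $n\geq2$ and $\sigma$ in $S_n$, the space $\Sigma^{n}G_\sigma$ is the suspension of a member of $\C$. By Proposition~\ref{cones}.(2) and induction, every $L\subset L^n$ is a $\C$-map.

Assume (2). Then every $L^{n-1}\subset L^n$ is a $\C$-map by Proposition~\ref{cones}.(1), and hence so is every $L\subset L^n$ by~\ref{ext}.

In both cases Corollary~\ref{basic}.(3) completes the proof.
\end{proof}

\section{Push-out decompositions I.}

We now specialize to covers by two sets, keeping the notation of~\cite{CJST}.

\begin{point}[\bf Starting input I]\label{input}
{\em The vertices of a simplicial complex $K$ are covered by sets $X$ and $Y$, with intersection $A$.} We write $P$ for the set of simplices which meet $A$ or are contained in $X$ or in $Y$. Thus $K\setminus P$ consists of the simplices which meet $X$ and $Y$ but not $A$. The {\bf obstruction complex} of $\sigma$ in $K\setminus P$ is:
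\[\St(\sigma,A):=\{\mu\in K_A\ |\ \mu\cup\sigma\in K\}.\]
\end{point}

\begin{thm}\label{main}
Notation as in~\ref{input}. Let $\C$ be a closed collection. Assume that one of the following conditions is satisfied:
\begin{enumerate}
\item $\Sigma^{\max(1,\,\dim\sigma-1)}\St(\sigma,A)$ is in $\C$ for every $\sigma$ in $K\setminus P$.
\item $\C$ is closed under extensions, and $\Sigma^{\dim\sigma}\St(\sigma,A)$ is in $\C$ for every $\sigma$ in $K\setminus P$.
\end{enumerate}
Then the homotopy fibers of $K_X\cup K_Y\subset K$ belong to $\C$.
\end{thm}
\begin{proof}
Take $L=K_X\cup K_Y$ in Definition~\ref{outside}. The missing faces are the edges with one vertex in $X\setminus A$ and the other in $Y\setminus A$. Hence $b(\tau)=\tau\setminus A$ for every $\tau$ not in $L$. It follows that the outside simplices are the elements of $K\setminus P$, and that $G_\sigma=\St(\sigma,A)$. Now apply Theorem~\ref{general}.
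\end{proof}

Closed collections are preserved by suspension, so condition (1) follows from the hypothesis of~\cite[Theorem 7.5]{CJST}. That theorem gives no information if one obstruction complex is empty. Here an empty obstruction complex only contributes a sphere.

\begin{cor}\label{conn}
Notation as in~\ref{input}. Let $n\geq0$.
\begin{enumerate}
\item If $\widetilde H_i(\St(\sigma,A))=0$ for all $\sigma$ in $K\setminus P$ and all $i\geq-1$, then $K_X\cup K_Y\subset K$ is a weak equivalence.
\item If $\widetilde H_i(\St(\sigma,A))=0$ for all $\sigma$ in $K\setminus P$ and $-1\leq i\leq n-\dim\sigma$, then the homotopy fibers of $K_X\cup K_Y\subset K$ are $n$-connected.
\end{enumerate}
\end{cor}
\begin{proof}
The fundamental group of a connected suspension is free. By the Hurewicz theorem, a suspension is therefore $n$-connected if and only if its reduced homology vanishes in degrees up to $n$. Since $\dim\sigma\geq1$, the hypotheses are equivalent to $\Sigma^{\dim\sigma}\St(\sigma,A)$ being contractible, respectively $n$-connected. Apply Theorem~\ref{main}.(2).
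\end{proof}

With connectivity in place of vanishing homology, statement (2) is a case of~\cite[Proposition 2.1]{HV}.

\section{Push-out decompositions II.}

Obstruction complexes of different simplices can cancel each other (see~\ref{noiff}). A converse to Theorem~\ref{main} must therefore involve more than one map. For $A\subset W\subset K_0$, we consider the inclusion:
\[\iota_W\colon K_{X\cap W}\cup K_{Y\cap W}\hookrightarrow K_W.\]

\begin{prop}\label{necessary}
Notation as in~\ref{input}. Let $\C$ be a closed collection and $\sigma$ an $n$-dimensional simplex in $K\setminus P$. If $\iota_{A\cup\tau}$ is a $\C$-map for every subset $\tau\subset\sigma$, then $\Omega\Sigma^{n+1}\St(\sigma,A)$ is in $\C$.
\end{prop}
\begin{proof}
We may replace $K$ by $K_{A\cup\sigma}$. Set $U:=K_X\cup K_Y$, and let $K'$ be the subcomplex of the simplices which do not contain $\sigma$. No simplex of $U$ contains $\sigma$, and hence:
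\[K'=\bigcup_{v\in\sigma}K_{K_0\setminus\{v\}},\qquad U=\bigcup_{v\in\sigma}U_{K_0\setminus\{v\}}.\]
A finite union of subcomplexes is the homotopy colimit of the diagram of their intersections. Thus $U\subset K'$ is the homotopy colimit of the maps $\iota_{A\cup\tau}$ over the poset of subsets $\tau\subsetneq\sigma$. By Theorem~\ref{DF} it is a $\C$-map. The inclusion $U\subset K$ is a $\C$-map by assumption. Apply Theorem~\ref{DF} again, to the map from $(U=U\to\ast)$ to $(K\leftarrow K'\to\ast)$. We conclude that $\ast\to K/K'$ is a $\C$-map. Finally:
\[K/K'=\big(\Delta[\sigma]\ast\St(\sigma,A)\big)\big/\big(\partial\Delta[\sigma]\ast\St(\sigma,A)\big)\simeq\Sigma^{n+1}\St(\sigma,A).\qedhere\]
\end{proof}

\begin{thm}\label{iff}
Notation as in~\ref{input}. Let $\C$ be a closed collection which is closed under extensions. The following are equivalent:
\begin{enumerate}
\item $\Sigma^{\dim\sigma}\St(\sigma,A)$ is in $\C$ for every $\sigma$ in $K\setminus P$.
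\item The homotopy fibers of $\iota_W$ belong to $\C$ for every $A\subset W\subset K_0$.
\end{enumerate}
\end{thm}
\begin{proof}
The obstruction complexes of $K_W$ are the complexes $\St(\sigma,A)$ with $\sigma\subset W$. So (1) implies (2) by Theorem~\ref{main}.(2). Assume (2), and set $B:=\Sigma^{\dim\sigma}\St(\sigma,A)$. This is a suspension, since $\dim\sigma\geq1$. By Proposition~\ref{necessary}, $\Omega\Sigma B$ is in $\C$. By Proposition~\ref{desusp}, so is $B$.
\end{proof}

Together with the proof of Corollary~\ref{conn}, this gives:

\begin{cor}
Notation as in~\ref{input}. All the maps $\iota_W$ are weak equivalences if and only if the hypothesis of Corollary~\ref{conn}.(1) holds. They all have $n$-connected homotopy fibers if and only if the hypothesis of Corollary~\ref{conn}.(2) holds.
\end{cor}

\section{Cross-polytopes}

In this section we show that the numbers of suspensions in Theorem~\ref{main} are the best possible.

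\begin{defn}
Let $w$ assign an integer $w(i,j)\geq0$ to every pair of positive integers. We call $w$ {\bf admissible} for a closed collection $\C$ if the following holds for every input~\ref{input}: if $\Sigma^{w(|\sigma\cap X|,|\sigma\cap Y|)}\St(\sigma,A)$ is in $\C$ for all $\sigma$ in $K\setminus P$, then $K_X\cup K_Y\subset K$ is a $\C$-map.
\end{defn}

In this language, \cite[Theorem 7.5]{CJST} says that $w=0$ is always admissible. All our examples come from one construction.

\begin{point}\label{cross}
Let $\tau$ be a set with $m\geq2$ elements. For each $u$ in $\tau$ choose a new vertex $u'$, and let $O(\tau)$ be the join of the $m$ discrete complexes $\{u,u'\}$. This is the boundary of a cross-polytope, an $(m-1)$-sphere with $\tau$ as a facet. For a complex $R$ disjoint from it, set $K:=O(\tau)\ast R\simeq\Sigma^mR$. Choose a cover $X\cup Y=K_0$ such that $\tau$ is in $K\setminus P$ and every $u'$ is in $A$.
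\end{point}

\begin{prop}\label{crossprop}
Notation as in~\ref{cross}. If $\rho$ in $K\setminus P$ does not contain $\tau$, then $\St(\rho,A)$ is contractible. The complex $K_X\cup K_Y$ is contractible, and the homotopy fiber of $K_X\cup K_Y\subset K$ is $\Omega\Sigma^mR$.
\end{prop}
\begin{proof}
Choose $u$ in $\tau\setminus\rho$. The vertex $u'$ can be added to any simplex of $K$ not containing $u$. As $u$ is not in $A$, it follows that $u'$ is central in $\St(\rho,A)$.

The simplices not containing $\tau$ form the subcomplex $K'=(O(\tau)\setminus\{\tau\})\ast R$. It is contractible, because a sphere with one open facet removed is. It contains $K_X\cup K_Y$, and its obstruction complexes are the cones just considered. By Corollary~\ref{conn}.(1), the inclusion $K_X\cup K_Y\subset K'$ is a weak equivalence.
\end{proof}

\begin{prop}\label{steenrod}
Let $p$ be an odd prime and $d\geq2$. Let $\C_{p,d}$ be the collection of $(d-1)$-connected spaces $T$ for which the Steenrod operation $\mathcal P^1$ is injective on $H^d(T;\mathbf F_p)$. Then $\C_{p,d}$ is closed and does not contain $\Omega S^{d+1}$.
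\end{prop}
\begin{proof}
Let $T$ be the homotopy colimit of members $T_i$ of $\C_{p,d}$ over a contractible category $I$. It is $(d-1)$-connected. Consider the spectral sequence $\lim^s_IH^t(T_i;\mathbf F_p)\Rightarrow H^{s+t}(T;\mathbf F_p)$ of~\cite[Chapter XII]{BK}. Its rows $0<t<d$ vanish, and its row $t=0$ is the cohomology of $I$, which vanishes for $s>0$. Hence $H^d(T;\mathbf F_p)\to\prod_iH^d(T_i;\mathbf F_p)$ is injective. By naturality, $\mathcal P^1$ is injective on $H^d(T;\mathbf F_p)$.

The group $H^d(\Omega S^{d+1};\mathbf F_p)=\mathbf F_p$ is generated by the cohomology suspension of the fundamental class of $S^{d+1}$. Since $\mathcal P^1$ is stable, it annihilates this generator.
\end{proof}

\begin{thm}\label{sharp}
\leavevmode
\begin{enumerate}
\item A function $w$ is admissible for all closed collections if and only if $w(i,j)\leq\max(1,i+j-2)$ for all $i$ and $j$.
\item A function $w$ is admissible for all closed collections which are closed under extensions if and only if $w(i,j)\leq i+j-1$ for all $i$ and $j$.
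\end{enumerate}
\end{thm}
\begin{proof}
The inequalities are sufficient by Theorem~\ref{main}, since closed collections are preserved by suspension. To prove that they are necessary, fix $i$ and $j$ and set $n:=i+j-1$.

Assume $w(i,j)\geq n+1$. In~\ref{cross}, take $R=\emptyset$, $|\tau\cap X|=i$ and $|\tau\cap Y|=j$. The complex $\St(\tau,A)$ is empty, and all other obstruction complexes are contractible. The space $\Sigma^{w(i,j)}\emptyset=S^{w(i,j)-1}$ is $(n-1)$-connected, but the fiber $\Omega S^n$ is not. So $w$ is not admissible for $(n-1)$-connected spaces. This proves (2), and also the case $i=j=1$ of (1).

Assume now $n\geq2$ and $w(i,j)\geq n$. Choose an odd prime $p$ with $2p>n+2$. There is a class $\alpha_1$ in $\pi_{2p}(S^3)$ such that $\mathcal P^1$ is nonzero on $H^3(S^3\cup_{\alpha_1}e^{2p+1};\mathbf F_p)$, see~\cite[Section 4.L]{Ha}. By simplicial approximation and a mapping cylinder, the pinch map $S^3\cup_{\alpha_1}e^{2p+1}\to S^{2p+1}$ is equivalent to an inclusion $M\subset N$ of finite simplicial complexes. Its cofiber is $S^4$.

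Let $\sigma$ be a set of $n+1$ new vertices, $i$ of them assigned to $X\setminus A$ and $j$ to $Y\setminus A$. As $n\geq2$, there is a $v$ in $\sigma$ such that $\tau:=\sigma\setminus\{v\}$ still meets both parts. Apply~\ref{cross} to $\tau$ and
\[R:=N\cup(\{v\}\ast M)\simeq S^4,\]
placing all the vertices of $N$ in $A$. Then $\St(\sigma,A)=M$ and $\St(\tau,A)=N$. By Proposition~\ref{crossprop}, the other obstruction complexes are contractible and the fiber is $\Omega S^{n+4}$.

Take $\C=\C_{p,n+3}$. It contains $\Sigma^nM$, and hence $\Sigma^{w(i,j)}M$. It contains $N\simeq S^{2p+1}$, because $2p+1>n+3$, and hence all suspensions of $N$. By Proposition~\ref{steenrod} it does not contain the fiber. Thus $w$ is not admissible for $\C$, whatever its other values are.
\end{proof}

After a barycentric subdivision of the pair $M\subset N$, the complexes $K$ in this proof are finite clique complexes. They are then Vietoris-Rips complexes, at scale $1$, of metric spaces whose nonzero distances are $1$ and $2$. So Theorem~\ref{sharp} remains true if only Vietoris-Rips complexes are considered.

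\begin{point}\label{noiff}
Two variations of the last example show that Theorem~\ref{iff} needs to be formulated as it is.

First take $M=N$ to be an arbitrary complex. Then $R$ is a cone, and $K_X\cup K_Y\subset K$ is a weak equivalence, although $\St(\sigma,A)=M$. So condition (2) of Theorem~\ref{iff} cannot be restricted to $W=K_0$.

Next keep the homotopy types of $M$ and $N$ from the proof above, but let $M\subset N$ be null-homotopic. Then $K\simeq\Sigma(\Sigma^{n-1}N\vee\Sigma^nM)$, and $\iota_{K_0}$ is a $\C_{p,n+3}$-map by Corollary~\ref{basic}.(2). So is every other $\iota_W$, since its obstruction complexes are contractible or equal to $N$. Condition (2) of Theorem~\ref{iff} thus holds for the null-homotopic map and fails for the pinch map. In both cases the obstruction complexes have the same homotopy types. For the closed collection $\C_{p,n+3}$, no condition on these homotopy types is therefore equivalent to (2).
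\end{point}

\section{Metric gluings}\label{gluings}

For a pseudometric space $Z$ and $r\geq0$, the Vietoris-Rips complex $\VR_r(Z)$ consists of the finite nonempty subsets of diameter at most $r$.

\begin{point}[\bf Starting input II]\label{input2}
{\em A pseudometric space $(Z,d)$ is covered by sets $X$ and $Y$, with intersection $A$. For all $x$ in $X\setminus A$ and $y$ in $Y\setminus A$, there is an $a$ in $A$ with $d(x,y)=d(x,a)+d(a,y)$.} We call such an $a$ a {\bf witness} of $\{x,y\}$. We write
\[V_r:=\VR_r(Z),\qquad U_r:=\VR_r(X)\cup\VR_r(Y),\]
and $\St_r(\sigma,A)$ for the obstruction complexes of $V_r$.
\end{point}

This includes all metric gluings along a nonempty finite or compact set $A$. In a general metric gluing, $d(x,y)$ is only the infimum of the sums $d(x,a)+d(a,y)$. Theorem~\ref{scale} then holds for the complexes of subsets of diameter strictly less than $r>0$. The proof is the same, with a witness being any $a$ such that $d(x,a)+d(a,y)<r$.

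\begin{point}\label{inter}
Let $s\geq r$. Suppose that for every $\sigma$ in $V_r\setminus P$ we are given a complex $C(\sigma)$, such that
\[\St_r(\sigma,A)\subset C(\sigma)\subset\St_s(\sigma,A),\qquad C(\sigma')\subset C(\sigma)\ \text{ if }\ \sigma\subset\sigma'.\]
Define $V^C:=U_s\cup\bigcup_\sigma\Delta[\sigma]\ast C(\sigma)$. Then $V_r\cup U_s\subset V^C\subset V_s$, and hence $V^C_X\cup V^C_Y=U_s$. Furthermore $V^C\setminus P=V_r\setminus P$. The obstruction complex of $\sigma$ in $V^C$ is $\bigcup_{\sigma'\supset\sigma}C(\sigma')=C(\sigma)$.
\end{point}

\begin{thm}\label{scale}
Notation as in~\ref{input2}. Let $r\geq0$.
\begin{enumerate}
\item The homotopy fibers of $U_r\subset V_r$ are connected.
\item There is a complex $V_r\cup U_{3r/2}\subset V'\subset V_{3r/2}$ such that the homotopy fibers of $U_{3r/2}\subset V'$ are simply connected.
\item There is a complex $V_r\cup U_{2r}\subset V''\subset V_{2r}$ such that $U_{2r}\subset V''$ is a weak equivalence.
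\end{enumerate}
Consequently, for any coefficients, the map $H_k(V_r,U_r)\to H_k(V_{c_kr},U_{c_kr})$ is zero, where $c_0=c_1=1$, $c_2=3/2$, and $c_k=2$ for $k\geq3$.
\end{thm}
\begin{proof}
Choose a witness $a_e$ for every edge $e$ in $V_r\setminus P$. It is a vertex of $\St_r(e,A)$, so (1) follows from Corollary~\ref{conn}.(2) with $n=0$. Moreover $a_e$ is within $r/2$ of one of the two vertices of $e$. Therefore:
\begin{equation}\tag{$\ast$}
\text{if $z$ is within $t$ of both vertices of $e$, then } d(a_e,z)\leq t+r/2.
\end{equation}

To prove (3), apply~\ref{inter} with $s=2r$ and
\[C(\sigma):=\VR_{2r}\big(\{a\in A\ |\ d(a,z)\leq3r/2\text{ for all $z$ in }\sigma\}\big).\]
Choose an edge $e\subset\sigma$ in $V_r\setminus P$. By $(\ast)$ with $t=r$, the point $a_e$ is a vertex of $C(\sigma)$. By $(\ast)$ with $t=3r/2$, it is central. So $V'':=V^C$ has the required property by Corollary~\ref{conn}.(1).

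To prove (2), take $s=3r/2$. For an edge $e$, let $C(e)$ be the connected component of $a_e$ in $\St_s(e,A)$. By $(\ast)$, every vertex of $\St_r(e,A)$ is within $s$ of $a_e$, and so $\St_r(e,A)\subset C(e)$. For general $\sigma$, let $C(\sigma)$ be the intersection of the complexes $C(e)$ over all edges $e\subset\sigma$ in $V_r\setminus P$. These edges cover $\sigma$, so $C(\sigma)\subset\St_s(\sigma,A)$ and the requirements of~\ref{inter} are met.

We apply Corollary~\ref{conn}.(2) with $n=1$ to $V':=V^C$. As the complexes $C(e)$ are connected, it remains to show that $C(\sigma)$ is nonempty when $\dim\sigma=2$. By symmetry, assume $\sigma=\{x_1,x_2,y\}$ with $x_1,x_2$ in $X$ and $y$ in $Y$. Set $e_i:=\{x_i,y\}$ and $a_i:=a_{e_i}$. By $(\ast)$ we have $d(a_1,x_2)\leq s$. Furthermore:
\begin{align*}
2d(a_1,a_2)&\leq\big(d(a_1,y)+d(y,a_2)\big)+\big(d(a_1,x_1)+d(x_1,x_2)+d(x_2,a_2)\big)\\
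&=d(x_1,y)+d(x_2,y)+d(x_1,x_2)\leq3r.
\end{align*}
Thus $\{a_1,a_2\}$ is a simplex of $\St_s(e_2,A)$, and $a_1$ is a vertex of $C(e_1)\cap C(e_2)=C(\sigma)$.

Finally, the map in the last statement factors through $H_k(V_r,U_r)$ for $k\leq1$, through $H_2(V',U_{3r/2})$ for $k=2$, and through $H_k(V'',U_{2r})$ for $k\geq3$. These groups vanish by (1), (2) and (3) respectively.
\end{proof}

The complex $U_r$ is the homotopy push-out of $\VR_r(X)\hookleftarrow\VR_r(A)\hookrightarrow\VR_r(Y)$, so its homology fits into a Mayer-Vietoris sequence. By Theorem~\ref{scale}, every class in $H_k(V_r)$ comes from this push-out at scale $c_kr$. Likewise, every class in $H_{k-1}(U_r)$ which vanishes in $V_r$ also vanishes in $U_{c_kr}$.

If the scale is to stay fixed, some hypothesis is needed for simple connectivity (see~\ref{five}). In~\cite[Theorem 11.5]{CJST}, the set $A$ is finite and the hypothesis is that $2d(a,b)\leq d(a,v)+d(v,b)$, for every vertex $v$ of an edge in $V_r\setminus P$ and all $a,b$ in $A$ within $r$ of $v$. A nearest point to $v$ in $A$ then satisfies the following weaker condition.

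\begin{prop}
Notation as in~\ref{input2}. Assume that for every vertex $v$ of an edge in $V_r\setminus P$ there is a point $\pi(v)$ in $A$ such that $d(v,\pi(v))\leq r$, and $d(\pi(v),b)\leq d(v,b)$ for all $b$ in $A$ within $r$ of $v$. Then the homotopy fibers of $U_r\subset V_r$ are simply connected.
\end{prop}
\begin{proof}
Let $\sigma$ in $V_r\setminus P$ have dimension at most $2$. By symmetry, assume $\sigma\cap Y=\{y\}$. For $x$ in $\sigma\cap X$ and a witness $a$ of $\{x,y\}$:
\[d(x,\pi(y))\leq d(x,a)+d(a,\pi(y))\leq d(x,a)+d(a,y)\leq r.\]
So $\pi(y)$ is a vertex of $\St_r(\sigma,A)$. It is central, because $d(\pi(y),b)\leq d(y,b)\leq r$ for every vertex $b$ of this complex. Apply Corollary~\ref{conn}.(2) with $n=1$.
\end{proof}

\section{Vietoris-Rips of two glued spheres}\label{examples}

We finish with examples showing that the factors in Theorem~\ref{scale} are optimal.

\begin{thm}
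For every $k\geq2$ there is a finite metric gluing for which the map $H_k(V_2,U_2;\mathbf Z)\to H_k(V_s,U_s;\mathbf Z)$ is nonzero whenever $2\leq s<2c_k$.
\end{thm}

The proof consists of the next two paragraphs. The first is a variant of a five point example from~\cite[Section 11]{CJST}.

\begin{point}[\bf The case $k=2$]\label{five}
Place $x_1,a_1,y,a_2,x_2$ at positions $0,1,2,3,4$ on a circle of length $6$ with the arc length metric. Let $X=\{x_1,x_2,a_1,a_2\}$ and $Y=\{y,a_1,a_2\}$. The point $a_i$ is a witness of $\{x_i,y\}$. The pair $(V_s,U_s)$ is the same for all $2\leq s<3$. In this range $y$ is central in $V_s$, the complex $\VR_s(X)$ is a $4$-cycle, and $\VR_s(Y)$ is a triangle attached along one of its edges. Hence $H_2(V_s,U_s)=\mathbf Z$.
\end{point}

\begin{point}[\bf The case $k\geq3$]
Choose a triangulation $h\colon T\to S^{k-1}$ of the unit sphere in $\mathbf R^k$ whose simplices have Euclidean diameter less than $1/3$. Form a weighted graph as follows. Its vertices are $x_p$ and $y_p$ for every vertex $p$ of $T$, and $a_{pq}$ for every ordered pair $(p,q)$ such that $\{p,q\}$ is in $T$, with $p=q$ allowed. Join $a_{pq}$ to $x_p$ and to $y_q$ by edges of length $1$. For every edge $\{p,q\}$ of $T$, join $x_p$ to $x_q$ and $y_p$ to $y_q$ by edges of length $2$. Let $Z$ be the set of vertices with the path metric, and set:
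\[A:=\{a_{pq}\},\qquad X:=A\cup\{x_p\},\qquad Y:=A\cup\{y_p\}.\]
Every path from an $x_p$ to a $y_q$ passes through $A$, so~\ref{input2} is satisfied.

The assignments $p\mapsto x_p$ and $p\mapsto y_p$ define simplicial maps $\xi\colon T\to\VR_2(X)$ and $\eta\colon T\to\VR_2(Y)$. For every simplex $\tau$ of $T$, the set $\xi(\tau)\cup\eta(\tau)$ has diameter $2$. So $\xi$ and $\eta$ are homotopic in $V_2$. Consequently the class
\[z:=\xi_\ast[T]-\eta_\ast[T]\in H_{k-1}(U_2)\]
is the boundary of a class in $H_k(V_2,U_2)$. It is enough to show that $z$ is nonzero in $H_{k-1}(U_s)$ for $2\leq s<4$.

First, $\xi_\ast[T]$ is nonzero in $H_{k-1}(\VR_s(X))$. To see this, define $f\colon Z\to S^{k-1}$ by sending $x_p$, $y_p$ and $a_{pq}$ to $h(p)$. Two points at distance less than $4$ are joined by a path of at most three edges, so their images are less than $1$ apart. The affine extension of $f$ therefore maps $V_s$ to $\mathbf R^k\setminus\{0\}$. Its composition with $\xi$ is linearly homotopic to $h$ in $\mathbf R^k\setminus\{0\}$, which proves the claim.

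Second, $H_{k-1}(\VR_s(A))=0$. Distinct points $a_{pq}$ and $a_{p'q'}$ are at distance $2$ if $p=p'$ or $q=q'$, and at distance at least $4$ otherwise. If any two members of a set of pairs share a coordinate, then one coordinate is constant on the set. Hence $\VR_s(A)$ is the union of the simplices $\{a_{pq}\}_q$, one for each $p$, and $\{a_{pq}\}_p$, one for each $q$. Two simplices of the same kind are disjoint, and two of different kinds share at most one vertex. By the nerve theorem, $\VR_s(A)$ has the homotopy type of a graph. The claim follows since $k-1\geq2$.

By the second claim and the Mayer-Vietoris sequence, the map
\[H_{k-1}(\VR_s(X))\oplus H_{k-1}(\VR_s(Y))\to H_{k-1}(U_s)\]
is injective. By the first claim, $z$ is then nonzero in $H_{k-1}(U_s)$. \qed
\end{point}

\end{document}
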